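\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\LARGE\textbf{REPEATED AVERAGING OVER GEODESIC BALLS}}

\medskip
{\LARGE\textbf{AND}}

\medskip
{\LARGE\textbf{THE EMERGENCE OF THE RICCI FLOW}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Buchert and Carfora related averaging over geodesic balls to the Ricci flow through a first variation. We determine when repeated averaging produces the flow itself. Averages of the metric in harmonic coordinates converge smoothly to the Ricci flow up to its first singular time, and they carry the matter density along with exact conservation of mass. Averages in normal coordinates also have a first variation along the Ricci tensor, but their iterates develop unbounded curvature for generic smooth data. Both results follow from a stability criterion for nonlinear covariant averages, which is necessary and sufficient outside one borderline case.
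\end{abstract}

\section{Introduction}

Cosmological data are interpreted on smooth template geometries, and passing from an inhomogeneous space section to such a template requires an average \cite{ellis,early,BC1,BC2}. A scalar can be averaged directly over a geodesic ball. For the metric one must also say how to compare components at different points. Buchert and Carfora \cite{BC1,BC2} considered two charts on the ball: normal coordinates, and the harmonic coordinates with the same boundary values. They found that the first variation of the geometry with scale lies along the Ricci tensor, and that the energy density of harmonic labels obeys a maximum principle along Hamilton's Ricci flow \cite{hamilton}. The flow has since served as a smoothing device for initial data \cite{later}.

A first variation leaves open what happens when the metric is actually averaged, and the result is averaged again. The closest work we know stops short of this question. Gigli and Mantegazza \cite{GM} built from heat kernels a deformation that is tangent to the Ricci flow but differs from it. Boersma \cite{boersma} iterated linearized averages about a Friedmann background. Gromes \cite{gromes} classified the linearized covariant averages in three dimensions and showed that their kernels must be singular. He also observed, in a one--dimensional model, that iteration diverges where the Fourier multiplier exceeds one. Iterated ball averages of \emph{scalars} on a prescribed geometry are known to give the heat flow \cite{scalar}.

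\medskip

We treat the full nonlinear iteration on any closed manifold of dimension $n\ge3$. Let $A_rg$ be obtained by replacing the components of $g$, at each point, by their volume averages over the geodesic ball of radius $r$. If the chart is harmonic, we prove that
\[
A_r^{\,j}g=g(j\tau)+O(r^2),\qquad \tau=\frac{r^2}{2(n+2)},
\]
where $g(\beta)$ is the Ricci flow starting at $g$. This holds in every $C^l$ norm and on every compact interval on which the flow is smooth. If the chart is normal, the first variation is still a negative multiple of the Ricci tensor, but short waves are doubled at each step. For a generic smooth $g$ the iterates then have unbounded curvature in arbitrarily short flow time. The general criterion behind this dichotomy involves only two functions of one variable, which are computed in flat space.

The criterion is in the spirit of the Lax equivalence theorem, and we use Strang's device of comparing with a very accurate approximate orbit \cite{strang}. The main difficulty is that $A_r$ is not a smoothing operator. It leaves gauge modes undamped, and it is built from an exponential map that is less regular than the metric.

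\section{Repeated Averaging as a Problem of Stability}

Throughout, $\Sigma$ is closed, $n=\dim\Sigma\ge3$, and metrics on $\Sigma$ are smooth. We write $B_R$ for the Euclidean ball of radius $R$ about $0$, and $B=\overline{B_1}$. Constants are uniform for $g$ in a compact smooth family, and $r$ is small.

\subsection{Geometry seen from inside a ball}

For an orthonormal frame $e:\R^n\to T_p\Sigma$ put $\phi_e(z)=\exp_p(r\,ez)$. For a symmetric two--tensor $h$ and a vector field $X$ put $h_e=r^{-2}\phi_e^*h$ and $X_e=\phi_e^*X$. Then
\begin{equation}\label{normal}
(g_e)_{ab}=\delta_{ab}-\tfrac13r^2\mathcal{R}_{akbl}z^kz^l+O(r^3).
\end{equation}
Error terms in functions of $z$ are understood in every $C^l$ norm on bounded sets.

Fix a large integer $K$. Let $\mathcal N$ be the affine Banach space of $C^K$ symmetric tensors $\gamma$ on $B$ with $\gamma_{ab}z^b=z_a$. Its elements satisfy $\gamma=\delta+O(|z|^2)$, and $g_e\in\mathcal N$. An \emph{averaging rule} is a smooth $O(n)$--equivariant map $a$ from a neighbourhood of $\delta$ in $\mathcal N$ to the positive matrices, with $a(\delta)=\delta$. It defines a metric $A_rg$ by
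\[
(A_rg)_e(0)=a(g_e).
\]
The operation $A_r$ is local and commutes with diffeomorphisms. In particular,
\begin{equation}\label{cov}
DA_r(g)\,\Lie_Xg=\Lie_X(A_rg).
\end{equation}
The two charts of \cite{BC1} give the rules
\begin{equation}\label{rules}
a^N(\gamma)=\langle\gamma\rangle,\qquad
a^H(\gamma)=dF(0)^{T}\,\big\langle dF^{-T}\gamma\,dF^{-1}\big\rangle\,dF(0).
\end{equation}
Here $\langle\cdot\rangle$ is the volume average over $(B,\gamma)$, and $F:B\to\R^n$ solves $\Delta_\gamma F=0$ with $F(z)=z$ on $\partial B$.

The tensor $A_rg$ is smooth in $r$ through $r=0$. It is even in $r$, because changing the sign of $r$ amounts to replacing $e$ by $-e$. Its $r^2$ coefficient is an equivariant linear function of the curvature, hence a combination of $\Ric$ and $\mathcal Rg$, where $\mathcal R$ is the scalar curvature. We call the rule \emph{Ricci--tangent} if
\begin{equation}\label{tangent}
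A_rg=g-2\tau\Ric(g)+O(r^4),\qquad\tau=\kappa r^2,\quad\kappa>0.
\end{equation}

We next linearize. Vary $\gamma$ in the direction $h$, and keep the frame orthonormal by multiplying it by the inverse square root of the varied metric at $0$. The exponential map then moves by the vector field
\begin{equation}\label{V}
V(\rho\omega)=-\tfrac12h(0)\rho\omega-\int_0^\rho\mathcal J(\rho,s,\omega)\,\dot\Gamma(s\omega)(\omega,\omega)\,ds,\qquad|\omega|=1 .
\end{equation}
Here $\dot\Gamma$ is the variation of the Christoffel symbols, and $\mathcal J$ is the fundamental solution of the linearized geodesic equation. It satisfies $\mathcal J(s,s,\omega)=0$, and $\mathcal J=\rho-s$ in flat space. It follows that $(DA_r(g)h)_e(0)=T_{g_e}h_e$, where
\begin{equation}\label{T}
T_\gamma h=Da(\gamma)[h+\Lie_V\gamma]+\tfrac12\big(h(0)a(\gamma)+a(\gamma)h(0)\big).
\end{equation}

Let $W^l$ be the space of tensor--valued $k\in C^l(B\setminus0)$ with finite norm $\max_{i\le l}\sup|z|^{n-1+i}|\partial^ik|$. The rule has \emph{order zero} if
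\begin{equation}\label{zero}
T_\gamma h=c\cdot h(0)+\int_B(k\cdot\partial h+k^0\cdot h)\,dz,\qquad k|_{\partial B}=0,
\end{equation}
where $c$ and $k,k^0\in W^3$ depend smoothly on $\gamma\in\mathcal N$. After increasing $K$ by one, we may assume by compactness that each derivative of these maps, and of $a$, is bounded on a fixed neighbourhood of $\delta$.

Sections 2.2--2.6 concern an arbitrary Ricci--tangent rule of order zero. Section 2.7 shows that both rules (\ref{rules}) are of this kind.

\subsection{Physical waves and gauge waves}

Define the flat symbol by $T(\xi)\epsilon=T_\delta(e^{i\xi\cdot z}\epsilon)$. It is entire and of exponential type. Since $T_\delta$ is real and commutes with $-I\in O(n)$, the symbol is even and real on $\R^n$.

For $k\in W^2$ one has $\int_Bk\,e^{i\xi\cdot z}dz=O(|\xi|^{-1})$. To see this, cut off smoothly at $|z|\sim|\xi|^{-1}$, bound the inner part directly, and integrate the outer part by parts twice. Thus $T$ is bounded on $\R^n$. Moreover, one integration by parts in (\ref{zero}) shows that $\partial_{\xi_l}T$ is such an integral, with kernel $iz^l(k^0-\dv k)\in W^2$. Hence $\partial T=O(|\xi|^{-1})$.

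By (\ref{cov}), $T(\xi)$ fixes the gauge polarizations $\xi\otimes\eta+\eta\otimes\xi$. The quotient by these is the space of symmetric tensors on $\xi^\perp$. By Schur's lemma for $O(n-1)$, $T(\xi)$ acts there as a number $m_T(|\xi|)$ on trace--free tensors, and as a number $m_S(|\xi|)$ on the trace. These two \emph{multipliers} are matrix elements of $T(t,0,\dots,0)$, so they are even entire functions of $t$ of exponential type. Put
\[
m_*=\max(|m_T|,|m_S|),\qquad\Lambda=\sup_{t\ge0}m_*(t),\qquad\Lambda_\infty=\limsup_{t\to\infty}m_*(t).
\]
On a transverse wave, the linearization of $\Ric$ is $\frac12|\xi|^2\epsilon$ modulo gauge, and that of $\mathcal R$ is $|\xi|^2\tr\epsilon$. Therefore (\ref{tangent}) is equivalent to
\begin{equation}\label{mexp}
m_T(t)=1-\kappa t^2+O(t^4),\qquad m_S(t)=1-\kappa t^2+O(t^4).
\end{equation}

With $\Pi=|\xi|^2\delta-\xi\otimes\xi$, set
\[
S(\xi)\epsilon=m_T\,\epsilon+\frac{m_S-m_T}{(n-1)|\xi|^4}\,(\Pi\cdot\epsilon)\,\Pi .
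\]
This operator is symmetric, has eigenvalues $m_T$ and $m_S$, and is entire in $\xi$ by (\ref{mexp}). It agrees with $T$ modulo gauge, so
\begin{equation}\label{Y}
(T-S)(\xi)\epsilon=i\big(\xi\otimes Y(\xi)\epsilon+Y(\xi)\epsilon\otimes\xi\big)
\end{equation}
for a unique $Y$. The $aa$ component of the left side equals $2i\xi_a(Y\epsilon)_a$, so it vanishes on $\xi_a=0$. Hence $Y$ is also entire and of exponential type. The bounds on $T$ give, for real $\xi$,
\begin{equation}\label{symb}
|S|+(1+|\xi|)\big(|\partial S|+|Y|\big)+(1+|\xi|)^2|\partial Y|\le C .
\end{equation}
By the Paley--Wiener--Schwartz theorem, the Fourier multiplier operators $S(D)$ and $Y(D)$ have compactly supported kernels. Both commute with rigid motions.

\subsection{Averaging without loss of derivatives}

We work on $\R^n$ with $A=A_1$. Call a function \emph{$\lambda$--regular of order $p$} if its derivatives of each order $l$ are bounded by $C_l\lambda^{(l-p)_+}$. Let $\lambda\ge1$, let $g-\delta$ be small in $C^{K+4}$, and let $g-\delta$ and $v$ be $\lambda$--regular of order $K+4$. Let $w$ have its spectrum in $\lambda/2\le|\xi|\le2\lambda$, or in $|\xi|\le2$ if $\lambda=1$. We claim that
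\begin{equation}\label{key}
\|D^2A(g)[v,w]\|_{H^l}\le C_l'\,\lambda^l\,\|w\|_{L^2}\qquad(l\ge0).
\end{equation}

Put $\Phi_x(z)=\exp_x(g(x)^{-1/2}z)$ and $\gamma_x=\Phi_x^*g$, and denote variation in the direction $v$ by a dot. For $p\ge1$ the function $s\mapsto(s-p+1)_+$ is superadditive on $[0,\infty)$. The Leibniz and Fa\`a di Bruno formulas therefore preserve $\lambda$--regularity of order $p$. Applying them, with Gronwall's inequality, to the differentiated geodesic equation shows that $\Phi-x$ and $\dot\Phi$ are $\lambda$--regular of order $K+2$ in $(x,z)$. Hence $x\mapsto\gamma_x$ and $x\mapsto\dot\gamma_x$, as maps into $C^K(B)$, have $l$--th derivatives $O(\lambda^l)$. By the chain rule, the same holds for $c,k,k^0$ evaluated at $\gamma_x$ and for their variations.

Now vary the identity
\[
DA(g)w\,(x)=g(x)^{1/2}\,\big(T_{\gamma_x}\Phi_x^*w\big)\,g(x)^{1/2}.
\]
The tensor $f=\Phi_x^*w$ varies by $\Lie_Zf$, where $Z=(\partial_z\Phi)^{-1}\dot\Phi$ vanishes at $z=0$. Only one resulting term contains second derivatives of $w$, namely
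\[
\int_Bk\cdot\partial(Z\cdot\partial f)\,dz=-\int_B(\dv k)\,Z\cdot\partial f\,dz .
\]
There is no boundary term, since $k|_{\partial B}=0$ and $Z(0)=0$. For the latter reason also $(\dv k)Z\in W^2$. We obtain
\begin{equation}\label{D2}
D^2A(g)[v,w](x)=c_x\cdot w(x)+\int_B\big[k_x\cdot(\partial w)(\Phi_x(z))+k_x^0\cdot w(\Phi_x(z))\big]dz,
\end{equation}
with new coefficients $c_x$ and $k_x,k^0_x\in W^2$ whose $l$--th derivatives in $x$ are $O(\lambda^l)$.

If $u$ has the same spectral support as $w$, then
\begin{equation}\label{osc}
\Big\|\int_Bk_x(z)\,u(\Phi_x(z))\,dz\Big\|_{L^2_x}\le C\lambda^{-1}\sup_x\|k_x\|_{W^2}\,\|u\|_{L^2}.
\end{equation}
Indeed, for fixed $z$ the map $x\mapsto\Phi_x(z)$ is a diffeomorphism with Jacobian near $1$. Minkowski's inequality then handles the case $\lambda=1$, and in general the region $|z|\lesssim\lambda^{-1}$. On the remaining region write $u=\dv b$, where $b$ has the same spectral support and $\|b\|_{L^2}\le C\lambda^{-1}\|u\|_{L^2}$. Integrate by parts in $z$, and repeat this step once. The boundary terms carry factors $\lambda^{-1}$ and $\lambda^{-2}$. The interior term carries $\lambda^{-2}\int_{|z|\gtrsim1/\lambda}|z|^{-n-1}dz=O(\lambda^{-1})$. This proves (\ref{osc}). Differentiating (\ref{D2}) in $x$ and applying (\ref{osc}) to the derivatives of $w$ gives (\ref{key}).

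\medskip

We sum these bounds by Meyer's telescoping argument \cite{meyer}. From now on $\sigma>K+4+n/2$ is an integer, which may be taken as large as we wish. Let $g-\delta=O(r^2)$ in every $C^l(\R^n)$, and let $h$ be smooth and small in $H^\sigma$, with Littlewood--Paley decomposition $h=\sum_{q\ge0}h_q$. The tensors $v_{q,s}=\sum_{q'<q}h_{q'}+sh_q$, $0\le s\le1$, are $2^q$--regular of order $K+4$, with constants proportional to $\|h\|_{H^\sigma}$. We have
\begin{gather*}
A(g+h)-A(g)-DA(g)h=\sum_q\int_0^1\!\!\int_0^1D^2A(g+s'v_{q,s})[v_{q,s},h_q]\,ds'\,ds,\\
DA(g)h-T(D)h=\sum_q\int_0^1D^2A\big(\delta+s(g-\delta)\big)[g-\delta,h_q]\,ds .
\end{gather*}
A standard Littlewood--Paley lemma states that if $\|u_q\|_{H^l}\le2^{q(l-\sigma)}c_q$ for $l=0$ and $l=\sigma+1$, then $\|\sum u_q\|_{H^\sigma}\le C\|(c_q)\|_{\ell^2}$. With (\ref{key}) it yields
\begin{align}
\|A(g+h)-A(g)-DA(g)h\|_{H^\sigma}&\le C\|h\|_{H^\sigma}^2,\label{flatN}\\
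\|DA(g)h-T(D)h\|_{H^\sigma}&\le Cr^2\|h\|_{H^\sigma}.\label{flatL}
\end{align}

\subsection{From flat space to the manifold}

On $\Sigma$ we use the norms
\[
\|h\|_\sigma^2=\sum_{l\le\sigma}r^{2l}\int_\Sigma|\nabla^lh|^2d\mu_g,
\]
with an additional factor $r^{-2}$ for vector fields. Let $de$ be the measure on orthonormal frames given by $d\mu_g$ and the Haar probability measure. It is invariant under parallel transport along geodesics, so $\phi_e(z)$ is distributed according to $d\mu_g$ for each fixed $z$. By (\ref{normal}), for bounded $z$,
\begin{equation}\label{frames}
\int\sum_{l\le\sigma}|\partial^lh_e(z)|^2de=(1+O(r^2))\|h\|_\sigma^2,\qquad
\|h_e\|_{H^\sigma(B_R)}\le C_R\,r^{-n/2}\|h\|_\sigma .
\end{equation}
Apply (\ref{flatN}) in every chart $\phi_e$, after cutting off $g_e-\delta$ and $h_e$ outside $B_4$, and integrate over $e$. This gives
\begin{equation}\label{N}
\|A_r(g+h)-A_rg-DA_r(g)h\|_\sigma\le Cr^{-n/2}\|h\|_\sigma^2
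\end{equation}
whenever $r^{-n/2}\|h\|_\sigma$ is small.

To separate the gauge part of $DA_r(g)$, choose frames $e_i$ at the points $p_i$ of a maximal $r$--separated set. Choose a partition of unity $\psi_i$ supported in the balls $B(p_i;2r)$, with $|\nabla^l\psi_i|\le C_lr^{-l}$. Define
\begin{equation}\label{split}
Y_gh=\sum_i\psi_i\,(\phi_{e_i})_*Y(D)h_{e_i},\qquad S_gh=DA_r(g)h-\Lie_{Y_gh}(A_rg).
\end{equation}
Then $\|Y_gh\|_{\sigma+1}\le C\|h\|_\sigma$.

Transition maps between nearby charts are rigid motions up to $O(r^2)$. Conjugating $Y(D)$ by a diffeomorphism that is a compactly supported $O(r^2)$ perturbation of the identity changes it by $O(r^2)$ as an operator $H^\sigma\to H^{\sigma+1}$. To check this, differentiate along a linear isotopy, which reduces the claim to $[\Lie_Z,Y(D)]$ with $Z=O(r^2)$. The terms containing $\partial Z$ are bounded by (\ref{symb}). The remaining term has Fourier kernel $\hat Z^l(\xi-\eta)(Y(\eta)-Y(\xi))\,i\eta_l$. By (\ref{symb}),
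\[
|Y(\eta)-Y(\xi)|\le C(1+|\xi-\eta|)^3(1+|\eta|)^{-2},
\]
so Young's inequality applies.

It follows that $(Y_gh)_e=Y(D)h_e$ up to a relative error $O(r^2)$, locally in $H^{\sigma+1}$. Combining this with (\ref{flatL}), (\ref{Y}) and $(A_rg)_e=\delta+O(r^2)$, we find for every frame $e$ and radius $R$, with some $R'$ depending on $R$,
\begin{equation}\label{local}
\|(S_gh)_e-S(D)h_e\|_{H^\sigma(B_R)}\le C_R\,r^2\|h_e\|_{H^\sigma(B_{R'})} .
\end{equation}

Two global bounds follow. For any $\Lambda'>\Lambda$ and $\vartheta>\Lambda_\infty$, and for small $r$,
\begin{equation}\label{high}
\|S_gh\|_\sigma\le\Lambda'\|h\|_\sigma,\qquad\|S_gh\|_\sigma\le\vartheta\|h\|_\sigma+C\|h\|_0 .
\end{equation}
To prove them, take $\chi\in C_c^\infty(B_1)$ with $\int\chi^2=1$, and put $\chi_R=R^{-n/2}\chi(\cdot/R)$. By (\ref{frames}), the root mean square over $e$ of $\|\chi_Rh_e\|_{H^\sigma}$ is $\|h\|_\sigma$, up to a relative error $C/R+C_Rr^2$. Since $\partial S$ is bounded, $[\chi_R,S(D)]$ has norm $O(R^{-1-n/2})$ on $H^\sigma$. For large $R$ this commutator sees only the ball $B_{2R}$. Thus (\ref{local}) gives
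\[
\|S_gh\|_\sigma\le\Big(\int\|S(D)\chi_Rh_e\|^2_{H^\sigma}\,de\Big)^{1/2}+\big(C/R+C_Rr^2\big)\|h\|_\sigma .
\]
Plancherel's theorem now yields (\ref{high}), on choosing first $R$ large and then $r$ small.

\subsection{Stable averaging and the Ricci flow}

Assume in this section that $\Lambda\le1$ and $\Lambda_\infty<1$. A finite flow time takes about $r^{-2}$ steps, so we need a norm that grows by at most a factor $1+Cr^2$ per step. We obtain one by writing $I-S^2$ as a sum of squares.

The function $1-m_*^2$ has finitely many positive zeros $t_i$, each of finite order. Set
\[
\varphi_0(t)=2\kappa\lambda^{-2}\sin^2(\lambda t)\prod_i\cos^{2q}\!\Big(\frac{\pi t}{2t_i}\Big).
\]
By (\ref{mexp}), $1-m_*^2\ge2\kappa t^2/(1+Ct^2)$ on some interval $[0,t_0]$. For a large integer $q$, the product of cosines is at most $C(1-m_*^2)$ on $[t_0,\infty)$. Since $\lambda^{-2}\sin^2(\lambda t)\le t^2/(1+c\lambda^2t^2)$, a large $\lambda$ then gives $\varphi_0\le1-m_*^2$ everywhere. The three functions
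\[
\varphi_0,\qquad\varphi_T=t^{-4}(1-m_T^2-\varphi_0),\qquad\varphi_S=t^{-4}(1-m_S^2-\varphi_0)
\]
are even, entire, of exponential type, and bounded and nonnegative on $\R$. At $t=|\xi|$,
\[
|\epsilon|^2-|S\epsilon|^2=\varphi_0|\epsilon|^2+\frac{\varphi_T}{n-1}\big(|\Pi|^2|\epsilon|^2-|\Pi\cdot\epsilon|^2\big)+\frac{\varphi_S}{n-1}|\Pi\cdot\epsilon|^2 .
\]
The middle bracket is a sum of squares of $2\times2$ minors, by Lagrange's identity.

By Akhiezer's theorem \cite[Thm.~7.5.1]{boas}, an entire function $\varphi$ of exponential type that is bounded and nonnegative on $\R$ equals $|f|^2$ there, with $f$ entire of exponential type. If $\varphi$ is even, split $f$ into its even and odd parts $f_\pm$, as in Rudin's treatment of radial functions \cite{rudin}. Then
\[
\varphi(|\xi|)=|f_+(|\xi|)|^2+\sum_l\big|\xi_l\,f_-(|\xi|)/|\xi|\big|^2,
\]
and each function being squared is entire in $\xi$. Consequently
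\begin{equation}\label{sos}
|S(\xi)\epsilon|^2+\sum_i|C_i(\xi)\epsilon|^2-|\epsilon|^2=0
\end{equation}
for finitely many Fourier transforms $C_i$ of compactly supported distributions.

To transfer (\ref{sos}) to $\Sigma$, consider the correlation
\[
\Theta(z,y)=\int h_e(z)\otimes h_e(y)\,de .
\]
Transporting $e$ at speed $r$ along its $l$--th axis changes $h_e$ at the rate $\Lie_Zh_e$, where $Z=\partial_l+O(r^2)$. This motion preserves $de$. By (\ref{frames}) and Sobolev's inequality, $(\partial_{z^l}+\partial_{y^l})\Theta=O(r^2\|h\|^2_\sigma)$ in $C^{\sigma-n}$ on bounded sets. Integrating along the diagonal direction gives, in the same norm,
\[
\Theta(z,y)=\Theta(z-y,0)+O(r^2\|h\|_\sigma^2).
\]
The quantity
\[
\int\Big(|S(D)h_e(0)|^2+\sum_i|C_i(D)h_e(0)|^2-|h_e(0)|^2\Big)de
\]
is a fixed compactly supported distribution applied to $\Theta$. By (\ref{sos}) and polarization, this distribution annihilates $e^{i\xi\cdot(z-y)}$ times any constant tensor, and hence every smooth function of $z-y$. Take $\sigma-n$ larger than its order. Dropping the terms with $C_i$ and using (\ref{local}), we get
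\begin{equation}\label{low}
\|S_gh\|_0^2\le\|h\|_0^2+Cr^2\|h\|_\sigma^2 .
\end{equation}

Now take $\vartheta<1$ in (\ref{high}), and fix $\varepsilon>0$ with $\vartheta+C\varepsilon\le1$. By (\ref{high}) and (\ref{low}),
\begin{equation}\label{stable}
S_g\ \text{has norm at most}\ 1+Cr^2\ \text{with respect to}\ \max\big(\|h\|_0,\ \varepsilon\|h\|_\sigma\big).
\end{equation}

\medskip

We next construct an approximate orbit; this step makes no use of the assumptions on $\Lambda$ and $\Lambda_\infty$. Let $g_0(\beta)$ solve $\partial_\beta g_0=-2\Ric(g_0)$ with $g_0(0)=g$, and let $[0,\beta_*)$ be its maximal interval \cite{hamilton}. Fix $\beta_0<\beta_*$ and an integer $N$, and put $\hat g=\sum_{i<N}\tau^ig_i$.

Expand $A_r\hat g(\beta)-\hat g(\beta+\tau)$ in powers of $\tau$. The first--order term vanishes by (\ref{tangent}). The term of order $i+1$ vanishes if
\[
\partial_\beta g_i=-2D\Ric(g_0)\,g_i+f_i,\qquad g_i(0)=0,
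\]
where $f_i$ is smooth and is determined by $g_0,\dots,g_{i-1}$. These equations are solved in DeTurck's manner \cite{deturck}. One has $-2D\Ric(g_0)h=\Delta_Lh-\Lie_{W(h)}g_0$, where $\Delta_L$ is the Lichnerowicz Laplacian and $W(h)=\dv h-\frac12\nabla\tr h$. Solve $\partial_\beta h=\Delta_Lh+f_i$ and $\partial_\beta X=-W(h)$ with zero initial data, and take $g_i=h+\Lie_Xg_0$. With $\hat g_j=\hat g(j\tau)$ we then have, in every $C^l$,
\[
d_j:=A_r\hat g_j-\hat g_{j+1}=O(r^{2N+2})\qquad(j\tau\le\beta_0).
\]

Write a true orbit $G_j=A_r^{\,j}G_0$ as
\[
G_j=\hat g_j+E_j,\qquad E_j=u_j+\Lie_{X_j}\hat g_j,\qquad X_0=0 .
\]
Let $S_j,Y_j$ be the operators (\ref{split}) at $\hat g_j$, and let $Q_j$ be the remainder in (\ref{N}) at $(\hat g_j,E_j)$. By (\ref{cov}), this representation propagates according to
\begin{equation}\label{rec}
X_{j+1}=X_j+Y_ju_j,\qquad u_{j+1}=S_ju_j+d_j+Q_j+\Lie_{X_{j+1}}d_j .
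\end{equation}
The undamped gauge modes are now collected in $X_j$, and they act on $u_j$ only through small terms.

The norms defined by $\hat g_j$ and $\hat g_{j+1}$ differ by a factor $1+O(r^2)$. By (\ref{stable}), all products $S_j\cdots S_i$ with $j\tau\le\beta_0$ are therefore uniformly bounded in $\|\cdot\|_\sigma$. Take $G_0=g$, so that $u_0=0$, and take $2N\ge8+n/2$. Suppose that $\|u_i\|_\sigma\le r^{2N-1}$ for all $i\le j$. Then
\[
\|X_{i+1}\|_{\sigma+1}+\|E_i\|_\sigma\le Cr^{2N-3}.
\]
So $G_{i+1}$ is defined, and (\ref{N}) gives $\|Q_i\|_\sigma\le Cr^{4N-6-n/2}\le Cr^{2N+2}$. Summing (\ref{rec}) over at most $Cr^{-2}$ steps gives $\|u_{j+1}\|_\sigma\le Cr^{2N}$, which closes the induction for small $r$.

Sobolev's inequality now gives $\|E_j\|_{C^l}\le Cr^{2N-3-l-n/2}$ for $\sigma>l+n/2$. Since $N$ and $\sigma$ are arbitrarily large, we have proved the following.

\begin{theorem}\label{conv}
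Let a Ricci--tangent rule of order zero satisfy $\Lambda\le1$ and $\Lambda_\infty<1$. For every closed $(\Sigma,g)$, every $\beta_0<\beta_*$ and all small $r$, the iterates $A_r^{\,j}g$ are defined for $j\tau\le\beta_0$. For all $l$ and all $N\ge1$,
\[
\max_{j\tau\le\beta_0}\Big\|A_r^{\,j}g-\sum_{i<N}\tau^ig_i(j\tau)\Big\|_{C^l}=O(r^{2N}).
\]
In particular, the iterates converge to the Ricci flow $g_0$ with error $O(r^2)$, without any correction by diffeomorphisms.
\end{theorem}

\subsection{Unstable averaging and the growth of curvature}

Assume now that $\Lambda>1$. We follow a nearly dominant wave packet until it becomes visible, as in Grenier's method for hydrodynamic instability \cite{grenier}.

Fix a metric $g$ and an integer $L\ge1$. Choose $t>0$, a value $m\in\{m_T(t),m_S(t)\}$ with $|m|>1$, and $\Lambda'>\Lambda$, such that
\begin{equation}\label{choice}
\log\frac{\Lambda'}{|m|}\le\frac{\log|m|}{4n(L+1)} .
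\end{equation}
This is possible because $|m|$ and $\Lambda'$ can both be taken arbitrarily close to $\Lambda$. Let $\epsilon\ne0$ be a real polarization transverse to the first axis and belonging to $m$. Fix a frame $e_0$ of $g$, and define a tensor $w$ supported in its chart by
\[
w_{e_0}(z)=\chi(z/R)\cos(tz^1)\,\epsilon,\qquad R=r^{-1/(2n)} .
\]
Put $\nu=(rR)^{n/2}$, so that $\|w\|_\sigma\le C\nu$. Let $b_j=r^{L+1}|m|^j$, and let $J$ be the last index with $b_J\le R^{-n}=r^{1/2}$. Then $J=O(\log(1/r))$, and (\ref{choice}) gives $(\Lambda'/|m|)^J\le R^{1/2}$.

For $j\le J$, the metric $\hat g_j$ is Euclidean in this chart on $B_{3R}$, up to an error $O(r^2(R^2+J))=O(R^{-1})$. Hence, in each normal chart of $\hat g_j$ near the support of $w$, the tensor $w$ is a constant multiple of a plane wave with multiplier $m$, up to $O(R^{-1})$ on bounded sets. By (\ref{local}),
\begin{equation}\label{packet}
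\|S_jw-mw\|_\sigma\le C\nu/R .
\end{equation}

Start the recursion (\ref{rec}) at $G_0=g+b_0w$, which is within $Cr$ of $g$ in $C^L$. Take $N$ so large that $\|d_j\|_\sigma\le b_0\nu/R$. We claim that
\begin{equation}\label{grow}
\|u_j-b_0m^jw\|_\sigma\le R^{-1/4}\,b_j\nu\qquad(j\le J).
\end{equation}
Suppose this holds up to $j<J$. For $i\le j$, summing a geometric series gives $\|X_{i+1}\|_{\sigma+1}+\|E_i\|_\sigma\le Cb_i\nu$. Hence
\[
r^{-n/2}\|E_i\|_\sigma\le Cb_iR^{n/2}\le C/R .
\]
By (\ref{N}) and (\ref{packet}), the difference $u_i-b_0m^iw$ is therefore propagated by $S_i$, with a source of norm at most $Cb_i\nu/R$. By (\ref{high}), its norm at step $j+1$ is at most
\[
C\nu R^{-1}\sum_{i\le j}\Lambda'^{\,j-i}b_i\le CJR^{-1/2}b_j\nu .
\]
For small $r$ this proves (\ref{grow}).

Finally, expand $r^2[\Rm(G_J)-\Rm(\hat g_J)]$ about $\hat g_J$, and measure the terms in $L^2$ on the support of $w$. The wave $b_0m^Jw$ contributes at least $cb_J\nu$, because a transverse wave has nonzero linearized curvature. The gauge part contributes $r^2\Lie_{X_J}\Rm(\hat g_J)$, of norm $O(r^2b_J\nu)$. The error in (\ref{grow}) and the quadratic terms contribute $O(R^{-1/4}b_J\nu)$. The support has volume $O(\nu^2)$, and $b_J\ge r^{1/2}/|m|$. Thus, for small $r$,
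\[
\max_\Sigma|\Rm(G_J)|\ge c\,r^{-3/2}-C>1/r .
\]

Let $\mathcal U_i$ be the set of metrics $g$ for which there are $r<1/i$ and $j<1/r$ such that $A_r^{\,j}g$ is defined and $\max|\Rm(A_r^{\,j}g)|>1/r$. This set is open in the $C^\infty$ topology. It is dense by the construction above, since $L$ was arbitrary. Baire's theorem gives the second half of the criterion.

\begin{theorem}\label{div}
Let a Ricci--tangent rule of order zero satisfy $\Lambda>1$. On every closed $\Sigma$ there is a dense $G_\delta$ set of smooth metrics $g$ with the following property. There are $r_i\to0$ and integers $j_i$ such that $A_{r_i}^{\,j_i}g$ is defined and
\[
j_ir_i^2\to0,\qquad\max_\Sigma|\Rm(A_{r_i}^{\,j_i}g)|>1/r_i .
\]
\end{theorem}

For such $g$ the iterates do not converge in $C^2$, uniformly in time, on any initial interval, even modulo diffeomorphisms. Together with Theorem \ref{conv}, this shows that \emph{a Ricci--tangent rule of order zero with $\Lambda_\infty\ne1$ generates the Ricci flow if and only if $\Lambda\le1$}.

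\subsection{Normal coordinates and harmonic coordinates}

We return to the rules (\ref{rules}). The map $a^N$ is clearly smooth. By Schauder theory, $F\in C^{K-1,1/2}(B)$ depends smoothly on $\gamma$ and is close to the identity, so $a^H$ is smooth too. Both rules are equivariant.

To verify (\ref{zero}), let $f$ denote various $C^4$ weights that depend smoothly on $\gamma$. The functionals
\begin{equation}\label{blocks}
h(0),\qquad\int_Bf\cdot h,\qquad\int_{\partial B}f\cdot V,\qquad\int_Bf\cdot V
\end{equation}
all have the form (\ref{zero}). For the last two, insert (\ref{V}) and put $z=s\omega$. Apart from a multiple of $h(0)$, this pairs $\dot\Gamma(z)(\omega,\omega)$ with the respective kernels
\[
-s^{1-n}f(\omega)\mathcal J(1,s,\omega),\qquad-s^{1-n}\int_s^1f(\rho\omega)\mathcal J(\rho,s,\omega)\rho^{n-1}d\rho .
\]
These lie in $W^3$, vanish at $s=1$, and are smooth in $\gamma$. Since $Da^N(\gamma)\dot\gamma=\int_Bf\cdot\dot\gamma$, one integration by parts reduces (\ref{T}) to the terms (\ref{blocks}). So $a^N$ has order zero.

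For $a^H$ we must also vary $F$. Write $\dot F=U+V\cdot\partial F$. By covariance of the Laplacian,
\begin{equation}\label{U}
\Delta_\gamma U=\langle h,\nabla^2F\rangle_\gamma+\langle\dv h-\tfrac12d\tr h,\,dF\rangle_\gamma,\qquad U|_{\partial B}=-V\cdot\partial F .
\end{equation}
Recall that $\dot F|_{\partial B}=0$, $V(0)=0$ and $\partial V(0)=-\frac12h(0)$. After integration by parts, (\ref{T}) consists of terms (\ref{blocks}) together with $\int_BfU$ and the derivatives $\partial_iU(0)$. By Green's identity, each of these equals
\[
\int_B\psi\,\Delta_\gamma U\,d\mu_\gamma+\int_{\partial B}U\,\partial_{\mathbf n}\psi ,
\]
where $\psi|_{\partial B}=0$ and $L_\gamma\psi:=\partial_a(\sqrt\gamma\,\gamma^{ab}\partial_b\psi)$ equals $f$ or $-\partial_i\delta_0$, respectively. In view of (\ref{U}), this has the form (\ref{zero}) provided that $\psi\in W^3$ and $\partial_{\mathbf n}\psi\in C^4(\partial B)$ depend smoothly on $\gamma$. In the first case this is Schauder theory.

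In the second case write $\psi=\psi_0+\psi_1$, where $\psi_0$ is the Euclidean dipole, a multiple of $z^i(|z|^{-n}-1)$. Since $\gamma=\delta+O(|z|^2)$, the source for $\psi_1$ is $O(|z|^{1-n})$, with corresponding bounds on its derivatives. Consider the Dirichlet Laplacian from the weighted space $C^{6,1/2}$ with growth $|z|^{5/2-n}$ to the weighted space $C^{4,1/2}$ with growth $|z|^{1/2-n}$. It is an isomorphism: $|z|^{5/2-n}$ is a barrier because $2-n<5/2-n<0$, and Schauder estimates apply on dyadic annuli. The same is then true of $L_\gamma$ for $\gamma$ near $\delta$, with an inverse that is smooth in $\gamma$. The correction terms have no flux at $0$, so the equation holds across the origin. Thus $a^H$ has order zero.

\medskip

It remains to compute the multipliers. Take $\gamma=\delta$ and $h=e^{i\theta}\epsilon$, where $\theta=tz^1$ and $\epsilon$ is transverse. For the harmonic rule, (\ref{T}) becomes
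\[
T_\delta h=\langle h\rangle+(\Lie_U\delta)(0)-\langle\Lie_U\delta\rangle .
\]
By (\ref{U}), $U$ is a plane wave plus a harmonic vector field. The harmonic part cancels by the mean value property, and the plane wave contributes a gauge polarization. Therefore
\begin{equation}\label{mH}
m^H_T=m^H_S=\langle\cos\theta\rangle=1-\frac{t^2}{2(n+2)}+O(t^4).
\end{equation}
For $n=3$ this function is $3(\sin t-t\cos t)/t^3$. In every dimension $\Lambda=1$ and $\Lambda_\infty=0$.

For the normal rule, (\ref{V}) gives, for transverse indices $a,b$,
\[
V^a=\Big(\frac12-\int_0^1e^{is\theta}ds\Big)(\epsilon z)^a,\qquad
(h+\Lie_V\delta)_{ab}=\Big(e^{i\theta}+1-2\int_0^1e^{is\theta}ds\Big)\epsilon_{ab}.
\]
The same combination is familiar from Fermi coordinates for a gravitational wave \cite{rakhmanov}. Averaging, and adding $h(0)$ as required by (\ref{T}), we find
\begin{equation}\label{mN}
m^N_T=m^N_S=\Big\langle2+\cos\theta-2\,\frac{\sin\theta}{\theta}\Big\rangle=1-\frac{t^2}{6(n+2)}+O(t^4).
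\end{equation}
This tends to $2$ as $t\to\infty$. By (\ref{mexp}), both rules are Ricci--tangent.

We can also locate the transition between them. The rule $(1-\alpha)a^H+\alpha a^N$, $0\le\alpha\le1$, is Ricci--tangent and of order zero. Its multiplier is
\[
m=\langle\cos\theta\rangle+2\alpha\Big\langle1-\frac{\sin\theta}\theta\Big\rangle,
\]
which tends to $2\alpha$. For $\alpha<\frac12$ we have $-1\le m\le1-\langle\sin\theta/\theta-\cos\theta\rangle$, and we claim that the last average is nonnegative. The density of $|z^1|$ on $B$ is decreasing, so it is a mixture of uniform densities on intervals starting at $0$. It therefore suffices to check that
\[
\int_0^x\Big(\frac{\sin\theta}{\theta}-\cos\theta\Big)d\theta=\mathrm{Si}(x)-\sin x\ge0 .
\]
For $x\le\pi$ the integrand is nonnegative. For $x\ge\pi$ one has $\mathrm{Si}(x)\ge\mathrm{Si}(2\pi)>1$. We have proved:

\begin{theorem}\label{charts}
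Averaging in harmonic coordinates converges to the Ricci flow as in Theorem \ref{conv}, with $\tau=r^2/(2(n+2))$. Averaging in normal coordinates is Ricci--tangent, with $\tau=r^2/(6(n+2))$, but diverges generically as in Theorem \ref{div}. The mixture $(1-\alpha)a^H+\alpha a^N$ converges for $0\le\alpha<\frac12$ and diverges generically for $\frac12<\alpha\le1$.
\end{theorem}

\subsection{Matter carried along with the geometry}

Let $G_j=A_r^{\,j}g$ be the harmonic iterates, with geodesic balls $B_j(p;r)$. Let $\varrho_0\ge0$ be a smooth density. At each step we spread every mass element uniformly over the ball around it:
\[
\varrho_{j+1}(p)=\frac{d\mu_{G_j}}{d\mu_{G_{j+1}}}(p)\int_{B_j(p;r)}\frac{\varrho_j(q)}{\mathrm{Vol}\,B_j(q;r)}\,d\mu_{G_j}(q).
\]
This preserves positivity. By Fubini's theorem and the symmetry of the distance, it also preserves the total mass.

The ball average of a smooth function $f$ is $f+\tau\Delta f+O(r^4)$, with the same $\tau$ as for the metric. Ball volumes are Euclidean up to a factor $1+O(r^2)$ in every $C^l$. By (\ref{tangent}), the ratio of the two volume elements is $1+\tau\mathcal R+O(r^4)$. One step therefore sends $f$ to
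\[
f+\tau(\Delta f+\mathcal Rf)+O(r^4).
\]
By Theorem \ref{conv}, $\Delta$ and $\mathcal R$ may here be taken with respect to $g_0(j\tau)$. Taking $f=1$ and using positivity shows that the step has norm at most $1+Cr^2$ on continuous functions. Summing the $O(r^4)$ errors over $O(r^{-2})$ steps gives our last result.

\begin{theorem}
For $j\tau\le\beta_0<\beta_*$, the mass $\int_\Sigma\varrho_j\,d\mu_{G_j}$ is independent of $j$. The pair $(G_j,\varrho_j)$ differs by $O(r^2)$ from the solution of
\[
\partial_\beta g=-2\Ric,\qquad\partial_\beta\varrho=\Delta\varrho+\mathcal R\varrho
\]
with initial data $(g,\varrho_0)$, evaluated at $\beta=j\tau$. The estimate holds in every $C^l$ norm for the metric, and uniformly for the density.
\end{theorem}

The simultaneous, mass--preserving smoothing of matter and geometry proposed in \cite{BC1} is thus the limit of an actual averaging process, for as long as the Ricci flow remains smooth. The preference for harmonic labels in that work also acquires a sharp justification, since the normal chart leads to divergence. We have not treated the borderline case $\Lambda=\Lambda_\infty=1$, the continuation through singularities, or the Einstein constraints for the averaged data.

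\begin{thebibliography}{99}
\bibitem{ellis} G.F.R. Ellis, Relativistic cosmology: its nature, aims and problems, in \emph{General Relativity and Gravitation}, Reidel (1984), 215--288.
\bibitem{early} M. Carfora and A. Marzuoli, Phys. Rev. Lett. \textbf{53} (1984) 2445; M. Carfora and K. Piotrkowska, Phys. Rev. D \textbf{52} (1995) 4393.
\bibitem{BC1} T. Buchert and M. Carfora, Matter seen at many scales and the geometry of averaging in relativistic cosmology, arXiv:gr-qc/0101070.
\bibitem{BC2} T. Buchert and M. Carfora, Regional averaging and scaling in relativistic cosmology, Class. Quantum Grav. \textbf{19} (2002) 6109.
\bibitem{hamilton} R.S. Hamilton, Three--manifolds with positive Ricci curvature, J. Diff. Geom. \textbf{17} (1982) 255.
\bibitem{later} M. Carfora and T. Buchert, Ricci flow deformation of cosmological initial data sets, arXiv:0801.0553; M. Carfora, Ricci flow conjugated initial data sets for Einstein equations, arXiv:1006.1500.
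\bibitem{GM} N. Gigli and C. Mantegazza, A flow tangent to the Ricci flow via heat kernels and mass transport, arXiv:1208.5815.
\bibitem{boersma} J.P. Boersma, Averaging in cosmology, arXiv:gr-qc/9711057.
\bibitem{gromes} D. Gromes, Lowest order covariant averaging of a perturbed metric and of the Einstein tensor II, arXiv:0907.2629.
\bibitem{scalar} M.-K. von Renesse and K.-T. Sturm, Comm. Pure Appl. Math. \textbf{58} (2005) 923; S. Lakzian, On weak formulations of (super) Ricci flows, arXiv:2604.10007.
\bibitem{strang} P.D. Lax and R.D. Richtmyer, Comm. Pure Appl. Math. \textbf{9} (1956) 267; G. Strang, Accurate partial difference methods II, Numer. Math. \textbf{6} (1964) 37.
\bibitem{meyer} Y. Meyer, Remarques sur un th\'eor\`eme de J.-M. Bony, Rend. Circ. Mat. Palermo, Suppl. \textbf{1} (1981) 1.
\bibitem{boas} R.P. Boas, \emph{Entire Functions}, Academic Press (1954).
\bibitem{rudin} W. Rudin, An extension theorem for positive--definite functions, Duke Math. J. \textbf{37} (1970) 49.
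\bibitem{deturck} D. DeTurck, Deforming metrics in the direction of their Ricci tensors, J. Diff. Geom. \textbf{18} (1983) 157.
\bibitem{grenier} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, Comm. Pure Appl. Math. \textbf{53} (2000) 1067.
\bibitem{rakhmanov} M. Rakhmanov, Fermi--normal, optical, and wave--synchronous coordinates for spacetime with a plane gravitational wave, Class. Quantum Grav. \textbf{31} (2014) 085006.
\end{thebibliography}

\end{document}
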